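\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbox}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\it Proof:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{{\bf\Large Berry-Esseen bounds for strongly Rayleigh occupancy models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{MSC 2020 subject classifications: Primary 60F05, 60C05; Secondary 32A60}
\footnotetext{Key words and phrases: urn models, negative dependence, stable polynomials, Lee-Yang zeros, cumulants}

\begin{abstract}
A new zero-free region for generating functions gives a Berry-Esseen theorem for the number of urns holding $d$ balls, assuming only that the vector of occupancies is strongly Rayleigh. If this count has mean $\mu$, variance $\sigma^2$ and standardized version $W$, and $Z$ is standard normal, then
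$$\sup_{z\in\mathbb{R}}|P(W\le z)-P(Z\le z)|\le \frac{C}{\sigma}\log\left(2+\min\{\Gamma,\mu/\sigma^2\}\right).$$
Here $C$ depends only on $d$, and $\Gamma$ is determined by the laws of the individual occupancies. The bound has the optimal order whenever $\Gamma$ is bounded, as it is in every multinomial model, and is always within a logarithm of that order. A similar bound holds for sums of local scores over overlapping blocks of unbounded size. Both results follow from a Lee-Yang theorem for nonlinear perturbations of stable polynomials.
\end{abstract}

\section{Introduction}

This paper bounds the error in the normal approximation to the number of urns containing $d$ balls, without assuming that the balls are independent or that the urns are alike. For $n$ balls thrown independently and uniformly into $m$ urns, and $d\ge2$, \citet{BG13} obtained the bound $C(1+(n/m)^3)/\sigma$, and raised the problem of unequal urn probabilities. Their induction, like the older method of Poissonization, uses the explicit form of the multinomial law. We use only the location of the zeros of its generating function.

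A polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. A bounded random vector ${\bf M}=(M_1,\ldots,M_m)$ of nonnegative integers is \emph{strongly Rayleigh} if $E\prod_i z_i^{M_i}$ is stable. A random subset of a finite set is strongly Rayleigh if its vector of indicators is. This form of negative dependence was introduced by \citet{BBL09}.

If the balls are independent and ball $j$ enters urn $i$ with probability $\theta_{ji}$, the generating function is $\prod_j\sum_i\theta_{ji}z_i$, which is stable. The counts of a strongly Rayleigh set in disjoint cells also form a strongly Rayleigh vector. Such sets include simple random samples, independent Bernoulli variables conditioned on their sum, determinantal processes with Hermitian kernels, and weighted spanning trees. They also include the state at any time of a symmetric exclusion process on a finite graph, started from a fixed configuration; see \citet{BBL09}.

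For a random variable $Y$ with mean $\mu$ and variance $\sigma^2>0$, write
$$d_K(Y)=\sup_{z\in\mathbb{R}}\left|P\left(\frac{Y-\mu}{\sigma}\le z\right)-P(Z\le z)\right|,$$
where $Z$ is standard normal. Fix $d\ge0$, put $q_i(a)=P(M_i=a)$ and ${\cal A}=\{d-1,d,d+1\}\cap[1,\infty)$, and let
\begin{equation}\label{Gamma}
\Gamma=\max\left\{\frac{q_i(a)^2}{q_i(a-1)q_i(a+1)}: 1\le i\le m,\ a\in{\cal A},\ q_i(a-1)q_i(a+1)>0\right\},
\end{equation}
with $\Gamma=1$ if the set is empty. Our result for occupancy counts is as follows.

\begin{theorem}\label{thm:occ}
For each $d\ge0$ there is a constant $C$, depending only on $d$, with the following property. If ${\bf M}$ is strongly Rayleigh and $Y=\sum_{i=1}^m{\bf 1}(M_i=d)$ has mean $\mu$ and variance $\sigma^2>0$, then
$$d_K(Y)\le \frac{C}{\sigma}\log\left(2+\min\{\Gamma,\mu/\sigma^2\}\right).$$
\end{theorem}

As \citet{BG13} point out, the argument of \citet[Section 6]{Englund81} gives
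\begin{equation}\label{lower}
d_K(Y)\ge 0.087/\max(3,\sigma)
\end{equation}
for every integer valued $Y$. Theorem \ref{thm:occ} therefore determines the order of the error to within the logarithm. Since $\mu\le m$, the count is asymptotically normal along any sequence of strongly Rayleigh models in which $\sigma/\log(2+m)\to\infty$.

The quantity $\Gamma$ does not involve the dependence between urns. For a binomial occupancy the ratio in \eqref{Gamma} is a product of two factors of the form $(u+1)/u$ with $u\ge1$, and for a hypergeometric occupancy it is a product of four. This gives the following.

\begin{corollary}\label{cor:occ}
If $\Gamma\le b$ then $d_K(Y)\le C/\sigma$, with $C$ depending only on $d$ and $b$, and this order is optimal. One may take $b=4$ in every multinomial model, whatever the urn probabilities and the numbers of balls and urns, and $b=16$ in every multivariate hypergeometric model.
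\end{corollary}

The method also allows the urns to overlap, and the indicators to be replaced by general scores. For $\alpha\in(0,\pi/2]$, call a random set $X$ \emph{$\alpha$-sector stable} if $E\prod_{j\in X}z_j\ne0$ whenever all $z_j\neq 0$ satisfy $|\arg z_j|<\alpha$. We write $\kappa_r$ for the $r^{th}$ cumulant.

\begin{theorem}\label{thm:local}
Let $X$ be a random subset of a finite set ${\cal S}$, and let $B_1,\ldots,B_m\subset{\cal S}$, with each element of ${\cal S}$ in at most $k$ of these blocks. Let $Y=\sum_{i=1}^m f_i(X\cap B_i)$, where the $f_i$ take values in $[-1,1]$, and suppose that $\sigma^2=\var(Y)>0$. Assume one of the following.
\begin{enumerate}
\item[(A)] $X$ is strongly Rayleigh, and $f_i(T)=0$ whenever $|T|>d$.
\item[(B)] $X$ is $\alpha$-sector stable, and $E\big[\,|(X\cap B_i)\setminus S|\ \big|\ S\subset X\big]\le\lambda$ for all $i$ and all $S$ with $P(S\subset X)>0$.
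\end{enumerate}
Then, with $N=\min\{m,E|X|\}$ and $L=\log(2+N/\sigma^2)$,
$$|\kappa_r(Y)|\le r!\,\sigma^2(CL)^{r-2}\quad\mbox{for all $r\ge3$,}\qquad\mbox{and}\qquad d_K(Y)\le CL/\sigma.$$
The constant $C$ depends only on $k$ and $d$ under (A), and only on $k,\alpha$ and $\lambda$ under (B).
\end{theorem}

Neither condition limits the size of the blocks, and (A) does not limit their expected occupancy. A strongly Rayleigh set with $E|X\cap B_i|\le\lambda$ for all $i$ satisfies (B) with $\alpha=\pi/2$, by Lemma \ref{facts} below. In that case the bounded scores $f_i$ are arbitrary.

The first ingredient in the proofs is Theorem \ref{thm:LY}, which shows that $Ee^{zY}$ has no zeros in a disc whose radius does not depend on the size of the model. For a linear function of $X$ this is immediate from stability. Nonlinear weights, however, destroy stability. For blocks of bounded size one can use Grace's theorem or Asano contraction, in the manner of \citet{Ruelle71} and \citet{LPRS16}, but the resulting radius shrinks as the blocks grow. We instead introduce the blocks one at a time, and keep a ratio of complex occupation probabilities inside a fixed disc. The Schwarz-Pick lemma bounds the influence of the next block by the distance from this ratio to the boundary of the disc. The new weight therefore cannot push the ratio out, and nothing is lost as the induction proceeds. Inductions on ratios of partition functions are familiar from \citet{SS05} and \citet{Barvinok16}. The use of the Schwarz lemma to bound influences is taken from \citet{AASV21} and \citet{CLV21}.

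The second ingredient, needed for the optimal rate in Theorem \ref{thm:occ}, is a lower bound on the variance. We reveal, for each urn, a randomly placed pair of consecutive integers containing its occupancy. Conditionally, ${\bf M}$ is still strongly Rayleigh and $Y$ is a linear function of it, so that its variance can be computed.

In the uniform multinomial model, the cases $d=0$ and $d=1$ are due to \citet{Englund81} and \citet{Penrose09}. For independent, identically distributed balls with general urn probabilities, \citet{HJ08} proved a sharp local limit theorem for the number of occupied urns. \citet{Barbour09} obtained translated Poisson approximations of the ideal order for each fixed $d$, once $n$ exceeds a threshold depending on the probabilities. Degree counts in Erd\H{o}s-R\'enyi graphs were treated by \citet{Goldstein13} and \citet{CGR20}.

For general strongly Rayleigh measures, \citet{PP14} proved concentration for all Lipschitz functions. The normal approximations of \citet{Liggett09}, \citet{GLP17} and \citet{MS19} concern linear statistics. For nonlinear statistics of determinantal processes in Euclidean space, \citet{PDL19} and \citet{CXY26} assume that the kernel decays. We know of no published Berry-Esseen bound for occupancy counts under the strong Rayleigh property alone.

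Section \ref{sec:zero} establishes the zero-free region. In Section \ref{sec:proof} we convert it to bounds on cumulants and prove the two theorems. Section \ref{sec:disc} discusses examples and limitations, and the Appendix contains the proof of Lemma \ref{lem:var}, on the variance. We write $X_j={\bf 1}(j\in X)$. The letters $C,C_1,\ldots$ denote finite positive constants that depend only on the parameters allowed in the statement being proved.

\section{Zero-Free Regions}\label{sec:zero}

We begin with some known facts. Parts 1 to 4 can be found in \citet{BBL09}. Part 5 is due to \citet{Branden07} for multi-affine polynomials, and extends to the general case by Part 2.

\begin{lemma}\label{facts}
Let ${\bf M}$ be strongly Rayleigh, with generating polynomial $g$.
\begin{enumerate}
\item Differentiating, multiplying a variable by a positive constant, setting a variable equal to a nonnegative constant, and setting two variables equal each yield a stable polynomial or zero. In particular, any sum of distinct coordinates of ${\bf M}$ is distributed as a sum of independent Bernoulli variables.
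\item If $g$ has degree at most $n$ in $z_i$, then replacing each $z_i^a$ by $e_a(z_{i1},\ldots,z_{in})/\binom{n}{a}$, where $e_a$ is the elementary symmetric polynomial, preserves stability. This operation is called polarization. It realizes ${\bf M}$ as the counts of a strongly Rayleigh set in disjoint blocks.
\item If $g$ has degree $n$, then $z_0^ng(z/z_0)$ is stable. Hence $g(z)\ne0$ when all $z_i$ have positive real part.
\item ${\bf M}$ is negatively associated: increasing functions of disjoint sets of coordinates have nonpositive covariance.
\item Any stable polynomial $G$ with real coefficients satisfies $\partial_iG\,\partial_jG\ge G\,\partial_i\partial_jG$ at all real points, for $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:LY}
Let $X$ and $B_1,\ldots,B_m$ be as in Theorem \ref{thm:local}, and let $w_i$ be a complex function on the subsets of $B_i$. Assume either that
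\begin{enumerate}
\item[(A$'$)] $X$ is strongly Rayleigh, and $w_i(T)=1$ whenever $|T|>d$,
\end{enumerate}
or that (B) holds. There is an $\eps>0$, depending only on $k,d$ in the first case and on $k,\alpha,\lambda$ in the second, such that
$$E\prod_{i=1}^m w_i(X\cap B_i)\ne0\quad\mbox{whenever $|w_i-1|\le\eps$ for all $i$.}$$
\end{theorem}

\pf Under (A$'$) take $\alpha=\pi/2$. Set
$$\rho=\frac{\alpha}{100k},\qquad K=\frac3\rho,\qquad \Theta=\frac54\lambda+1+2K,\qquad \eps=\frac{e^{-4\Theta}}{30},$$
where under (A$'$) we define $\lambda=2d+4K$. Call $w_i$ \emph{admissible} if $|w_i-1|\le\eps$ and, under (A$'$), $w_i(T)=1$ for $|T|>d$.

For a law $\nu$ on subsets of ${\cal S}$, let $\nu^S$ be $\nu$ conditioned on $S\subset X$, when this event has positive probability, and write $\nu^j$ for $\nu^{\{j\}}$. Under (A$'$) let ${\cal M}$ consist of all strongly Rayleigh laws on subsets of ${\cal S}$. Under (B) let it consist of the laws ${\cal L}(X|S\subset X)$. In both cases ${\cal M}$ is closed under $\nu\mapsto\nu^j$. All its members are $\alpha$-sector stable, by Lemma \ref{facts} in the first case. In the second this follows from Hurwitz's theorem, since conditioning on $j\in X$ is the limit of multiplying $z_j$ by a large positive constant.

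For a complex weight $U=U(X)$ with $E_\nu U\ne0$, put
$$\langle F\rangle_{\nu,U}=\frac{E_\nu[FU]}{E_\nu U},\qquad p_j(\nu,U)=\langle X_j\rangle_{\nu,U},\qquad p_j(\nu)=p_j(\nu,1).$$
For $0\le n\le m$, let $k_j(n)$ be the number of $i\le n$ with $j\in B_i$. Let ${\cal U}_n$ be the set of weights
$$U=\exp\Big(\sum_jy_jX_j\Big)\prod_{i\le n}w_i(X\cap B_i),\qquad y_j\in\mathbb{C},\quad |y_j|\le(k-k_j(n))\rho,$$
with admissible $w_i$. Note that $1\in{\cal U}_n$. We prove the following statement by induction on $n$. The case $n=m$ gives the theorem.

\medskip
\noindent $(H_n)$\quad \emph{For all $\nu\in{\cal M}$ and $U,V\in{\cal U}_n$, we have $E_\nu U\ne0$ and}
\begin{equation}\label{ratio}
\left|\frac{p_l(\nu,U)}{p_l(\nu,V)}-1\right|\le\frac14\quad\mbox{\emph{for all $l$ with $p_l(\nu)>0$.}}
\end{equation}

\noindent The denominator in \eqref{ratio} is nonzero by the first assertion, applied to $\nu^l$.

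\subsubsection*{The case $n=0$}

Here $U=\prod_{j\in X}z_j$ with $z_j=e^{y_j}$ and $|y_j|\le\alpha/100$, so $E_\nu U\ne0$. If $p_l(\nu)=1$ the ratio in \eqref{ratio} is one. Otherwise write the generating polynomial of $\nu$ as $g_0+z_lg_1$, with $g_0$ and $g_1$ free of $z_l$. By Hurwitz's theorem neither vanishes on the polydisc $\max_j|y_j|<\alpha$. Their quotient $r(y)=g_0/g_1$ is never negative there, because $z_l$ may be given any positive value. Thus $\log r$ is holomorphic, is real at $0$, and has imaginary part less than $\pi$. The Borel-Carath\'eodory inequality, applied on complex lines through $0$, gives
$$|\log r(y)-\log r(0)|\le2\pi/99\quad\mbox{for $\max_j|y_j|\le\alpha/100$.}$$
Since
$$\frac{p_l(\nu)}{p_l(\nu,U)}=p_l(\nu)+(1-p_l(\nu))\,e^{-y_l}\frac{r(y)}{r(0)},$$
the left side is within $1/10$ of one. The same holds for $V$, and \eqref{ratio} follows.

\subsubsection*{Influences are bounded by the slack}

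Assume $(H_{n-1})$ and put $B=B_n$. Any two members of ${\cal U}_n$ have the form $U(1+h)$ and $V(1+h')$, where $1+h$ and $1+h'$ are admissible weights for $B$. Moreover, $U$ and $V$ stay in ${\cal U}_{n-1}$ when the $y_j$, $j\in B$, are changed by at most $\rho$. Fix such $U$ and $V$, and a site $l$. For $\nu\in{\cal M}$ with $p_l(\nu)>0$, define
$$R(\nu)=\frac{p_l(\nu,U)}{p_l(\nu,V)},\qquad \delta(\nu)=\frac14-|R(\nu)-1|,\qquad D_j(\nu,U)=p_j(\nu^l,U)-p_j(\nu,U).$$
We call $\delta(\nu)\in[0,1/4]$ the \emph{slack}. Direct differentiation shows that $D_j(\nu,U)$ is the derivative of $\log p_l(\nu,U)$ in $y_j$, also when $j=l$.

Take complex numbers $a_j,b_j$, $j\in B$, of modulus one. By $(H_{n-1})$, the function
$$F(\zeta)=\frac{p_l\big(\nu,U\exp(\zeta\sum_{j\in B}a_jX_j)\big)}{p_l\big(\nu,V\exp(\zeta\sum_{j\in B}b_jX_j)\big)}$$
is holomorphic on $|\zeta|<\rho$ and satisfies $|F-1|\le1/4$. The Schwarz-Pick lemma gives
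$$|F'(0)|\le\frac{(1/4)^2-|R(\nu)-1|^2}{\rho/4}\le\frac{2\delta(\nu)}{\rho}.$$
This remains true if $\delta(\nu)=0$, since $F$ is then constant. Now
$$F'(0)=R(\nu)\sum_{j\in B}\big(a_jD_j(\nu,U)-b_jD_j(\nu,V)\big)$$
and $|R(\nu)|\ge3/4$. Choosing the $a_j$ and $b_j$ to align the terms, we obtain
\begin{equation}\label{SP}
\sum_{j\in B}\big(|D_j(\nu,U)|+|D_j(\nu,V)|\big)\le K\delta(\nu).
\end{equation}

Next we bound the effect of conditioning on the slack. Suppose that $p_j(\nu^l)>0$. Both $p_l(\nu^j,U)/p_l(\nu,U)$ and $p_j(\nu^l,U)/p_j(\nu,U)$ equal $\langle X_jX_l\rangle/(\langle X_j\rangle\langle X_l\rangle)$, where the brackets are taken with $\nu$ and $U$. The same holds for $V$, and so
$$\frac{R(\nu^j)}{R(\nu)}-1=\frac{D_j(\nu,U)\,p_j(\nu,V)-p_j(\nu,U)\,D_j(\nu,V)}{p_j(\nu,U)\,p_j(\nu^l,V)}.$$
By \eqref{ratio}, each of $|R(\nu)|$, $|p_j(\nu,V)/p_j(\nu,U)|$ and $|p_j(\nu^l,U)/p_j(\nu^l,V)|$ is at most $5/4$. As $(5/4)^3<2$,
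$$\max\{|p_j(\nu^l,U)|,|p_j(\nu^l,V)|\}\,|R(\nu^j)-R(\nu)|\le2\big(|D_j(\nu,U)|+|D_j(\nu,V)|\big).$$
We now sum over $j$, using \eqref{SP} and the bound $|p_j(\cdot,U)|\le\frac54p_j(\cdot)$ from \eqref{ratio}. For every $J\subset B$ this gives
\begin{equation}\label{palm}
\sum_{j\in J}|p_j(\nu^l,U)|\,\delta(\nu^j)\le\Big(\frac54\sum_{j\in J}p_j(\nu^l)+2K\Big)\delta(\nu),
\end{equation}
where terms with $p_j(\nu^l)=0$ are omitted. The same inequality holds for $V$.

Our goal is to show that, for all $\nu\in{\cal M}$,
\begin{equation}\label{goal}
|\langle h\rangle_{\nu,U}|\le\frac1{10}\qquad\mbox{and}\qquad|\langle h\rangle_{\nu^l,U}-\langle h\rangle_{\nu,U}|\le\frac{\delta(\nu)}{10},
\end{equation}
the second whenever $p_l(\nu)>0$. The proof will apply equally to $h'$ and $V$. In the next two steps we drop $U$ from the brackets.

\subsubsection*{Lightly loaded blocks}

Suppose that for some $B'\subset B$ we have $B\setminus B'\subset X$ almost surely under $\nu$, and
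\begin{equation}\label{light}
\sum_{j\in B'\setminus S}p_j(\nu^S)\le\lambda\quad\mbox{whenever $\nu^S$ is defined.}
\end{equation}
We claim that every function $\phi$ on the subsets of $B$ with $|\phi|\le1$ satisfies
\begin{equation}\label{lightbd}
|\langle\phi\rangle_\nu|\le e^{4\Theta}\qquad\mbox{and}\qquad|\langle\phi\rangle_{\nu^l}-\langle\phi\rangle_\nu|\le e^{4\Theta}\delta(\nu).
\end{equation}

By M\"obius inversion, $\phi(X\cap B)=\sum_{S\subset B'}\hat\phi(S)X^S$ almost surely, where $X^S=\prod_{j\in S}X_j$ and $|\hat\phi(S)|\le2^{|S|}$. For distinct $j_1,\ldots,j_a\in B'$, put $S_t=\{j_1,\ldots,j_t\}$. Then
$$\langle X^{S_a}\rangle_\nu=\prod_{u=1}^ap_{j_u}(\nu^{S_{u-1}},U).$$
Here and below, a product is read as zero if it involves conditioning on a null event. Summing over $j_a,j_{a-1},\ldots,j_1$ in turn and using \eqref{light}, we get $\sum_{|S|=a}|\langle X^S\rangle_\nu|\le\Theta^a/a!$. Hence $|\langle\phi\rangle_\nu|\le e^{2\Theta}$.

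For the second bound, replace the factors one at a time to obtain
$$\langle X^{S_a}\rangle_{\nu^l}-\langle X^{S_a}\rangle_\nu=\sum_{t=1}^a\ \prod_{u<t}p_{j_u}(\nu^{S_{u-1}\cup\{l\}},U)\cdot D_{j_t}(\nu^{S_{t-1}},U)\cdot\prod_{u>t}p_{j_u}(\nu^{S_{u-1}},U).$$
Fix $t$, take absolute values, and again sum from $j_a$ down to $j_1$. The indices after $j_t$ contribute at most $\Theta^{a-t}$. By \eqref{SP}, the sum over $j_t$ contributes at most $K\delta(\nu^{S_{t-1}})$. For $u=t-1,\ldots,1$, apply \eqref{palm} to $\nu^{S_{u-1}}$ with $J=B'\setminus S_{u-1}$. By \eqref{light} the sum on its right side is at most $\lambda+1$, the extra $1$ allowing for $j=l$. That site has $p_l(\nu^l,U)=1$ exactly, so its term needs no factor $5/4$. The sum over $j_u$ therefore replaces $\delta(\nu^{S_u})$ by at most $\Theta\,\delta(\nu^{S_{u-1}})$. Altogether,
$$\sum_{|S|=a}|\langle X^S\rangle_{\nu^l}-\langle X^S\rangle_\nu|\le\frac{a\Theta^a}{a!}\,\delta(\nu).$$
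Since $\sum_aa(2\Theta)^a/a!=2\Theta e^{2\Theta}\le e^{4\Theta}$, this proves \eqref{lightbd}.

Under (B), each $\nu\in{\cal M}$ is ${\cal L}(X|S_0\subset X)$ for some $S_0$, and \eqref{light} holds with $B'=B\setminus S_0$. Applying \eqref{lightbd} to $\phi=h/\eps$ gives \eqref{goal} in this case.

\subsubsection*{Arbitrarily loaded blocks}

Now assume (A$'$), and let $M=|X\cap B|$. If $M>d$ almost surely under $\nu$, then $h=0$ almost surely and \eqref{goal} is trivial. Otherwise let $\nu_t\in{\cal M}$ be the law proportional to $e^{-tM}\nu$. As $t\to\infty$, the mean $E_{\nu_t}M$ decreases to the least possible value of $M$, which is at most $d<\lambda$. Let $\tau\ge0$ be the first time at which $E_{\nu_\tau}M\le\lambda$. By negative association $p_j(\nu_\tau^S)\le p_j(\nu_\tau)$ for $j\notin S$. Thus $\nu_\tau$ satisfies \eqref{light} with $B'=B$.

Put $\Phi(t)=\langle e^{-tM}\rangle_\nu$ and $\Phi^l(t)=\langle e^{-tM}\rangle_{\nu^l}$. These do not vanish, by $(H_{n-1})$, and
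$$\frac{d}{dt}\log\Phi(t)=-\sum_{j\in B}p_j(\nu_t,U),\qquad\frac{d}{dt}\log\frac{\Phi^l(t)}{\Phi(t)}=-\sum_{j\in B}D_j(\nu_t,U).$$
By \eqref{ratio}, the real part of $p_j(\nu_t,U)$ is at least $\frac34p_j(\nu_t)$. Since $E_{\nu_t}M>\lambda$ for $t<\tau$,
\begin{equation}\label{decay}
|\Phi(\tau)|\le e^{-3\lambda\tau/4}\le e^{-(d+3K)\tau}.
\end{equation}
By \eqref{SP} we have $|\frac{d}{dt}R(\nu_t)|\le2K\delta(\nu_t)$, so Gronwall's inequality gives $\delta(\nu_t)\le e^{2Kt}\delta(\nu)$. A second use of \eqref{SP} shows that
$$\left|\log\frac{\Phi^l(\tau)}{\Phi(\tau)}\right|\le K\int_0^\tau\delta(\nu_t)\,dt\le\min\{K\tau,\ e^{2K\tau}\delta(\nu)\}.$$
As $|e^v-1|\le|v|e^{|v|}$, it follows that $|\Phi^l(\tau)-\Phi(\tau)|\le|\Phi(\tau)|e^{3K\tau}\delta(\nu)$.

Let $\tilde h=he^{\tau M}$. Because $h$ vanishes when $M>d$, we have $|\tilde h|\le\eps e^{d\tau}$. Also $\langle h\rangle_\nu=\Phi(\tau)\langle\tilde h\rangle_{\nu_\tau}$, and
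$$\langle h\rangle_{\nu^l}-\langle h\rangle_\nu=\big(\Phi^l(\tau)-\Phi(\tau)\big)\langle\tilde h\rangle_{\nu_\tau^l}+\Phi(\tau)\big(\langle\tilde h\rangle_{\nu_\tau^l}-\langle\tilde h\rangle_{\nu_\tau}\big).$$
Apply \eqref{lightbd} to $\nu_\tau$. It gives in particular $|\langle\tilde h\rangle_{\nu_\tau^l}|\le2\eps e^{d\tau}e^{4\Theta}$. Together with \eqref{decay}, this yields
$$|\langle h\rangle_\nu|\le\eps e^{4\Theta}\qquad\mbox{and}\qquad|\langle h\rangle_{\nu^l}-\langle h\rangle_\nu|\le3\eps e^{4\Theta}\delta(\nu).$$
So \eqref{goal} holds under (A$'$) as well.

\subsubsection*{Completion of the induction}

By \eqref{goal}, $E_\nu[U(1+h)]=(1+\langle h\rangle_{\nu,U})E_\nu U\ne0$, and
$$\frac{p_l(\nu,U(1+h))}{p_l(\nu,U)}=\frac{1+\langle h\rangle_{\nu^l,U}}{1+\langle h\rangle_{\nu,U}}=1+\eta\quad\mbox{with}\quad|\eta|\le\frac{\delta(\nu)}9.$$
The same holds for $V(1+h')$, with some $\eta'$ in place of $\eta$. The new ratio $R(\nu)(1+\eta)/(1+\eta')$ differs from $R(\nu)$ by at most $\frac54\cdot\frac29\cdot\frac{36}{35}\,\delta(\nu)\le\delta(\nu)$. It therefore lies within $1/4$ of one, and $(H_n)$ follows. \bbox

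\section{Auxiliary Results and Proof of Theorems 1.1 and 1.2}\label{sec:proof}

To pass from zeros to cumulants we use a quantitative form of Marcinkiewicz's theorem. Results of this kind are due to \citet{MS19}, whose reflection argument we follow; see also \citet{EF21} and \citet{DGTT21}. We need the logarithm to involve the ratio $S/\sigma$, and so we include a proof.

\begin{proposition}\label{prop:M}
Let $Y$ be bounded, with mean $\mu$ and variance $\sigma^2>0$. Suppose that $Ee^{zY}\ne0$ for complex $|z|<R$, and that $\log Ee^{x(Y-\mu)}\le S^2$ for real $|x|<R$. Then, with $L=\log(2+S/(R\sigma))$ and an absolute constant $C$,
\begin{equation}\label{cum}
|\kappa_r(Y)|\le r!\,\sigma^2(CL/R)^{r-2}\quad\mbox{for $r\ge3$,}\qquad\mbox{and}\qquad d_K(Y)\le\frac{CL}{R\sigma}.
\end{equation}
\end{proposition}

\pf Replacing $Y$ by $RY$, we may take $R=1$. Let $\Lambda(z)=\log Ee^{z(Y-\mu)}$ on the unit disc, with $\Lambda(0)=0$, and let $u$ be its real part. Then $u(x+iy)\le u(x)\le S^2$. The Borel-Carath\'eodory and Cauchy inequalities give $|\Lambda'|\le C_1S^2$ on $|z|\le3/4$.

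Take $0<y_0\le h\le1/4$. On the rectangle $|x|\le1/2$, $0\le y\le y_0$, consider the harmonic functions
\begin{align*}
v(x,y)&=u(x+iy)-u(x+i(2y_0-y)),\\
\psi(x,y)&=2C_1S^2h\,\sin\Big(\frac{\pi(y_0-y)}{2h}\Big)\frac{\cosh(\pi x/2h)}{\cosh(\pi/4h)}.
\end{align*}
Both vanish on the top edge, and both are nonnegative on the bottom edge. On the vertical edges $|v|\le2C_1S^2(y_0-y)\le\psi$. Hence $v+\psi\ge0$ throughout. Dividing by $y_0-y$ and letting $y\uparrow y_0$, we find that
$$\mathrm{Im}\,\Lambda'(x+iy_0)\ge-\eta\quad\mbox{for $|x|\le h$,}\qquad\mbox{where }\eta=C_2S^2e^{-\pi/4h}.$$
Choose $h=c/L$, with the absolute constant $c$ so small that $h\le1/4$ and $\eta\le\sigma^2h$.

The series $\Lambda'(z)=\sum_{n\ge1}\kappa_{n+1}z^n/n!$ has real coefficients, so
$$\frac{\kappa_{n+1}h^n}{n!}=\frac2\pi\int_0^\pi\mathrm{Im}\,\Lambda'(he^{i\theta})\sin n\theta\,d\theta.$$
On this arc $|\mathrm{Im}\,\Lambda'|\le\mathrm{Im}\,\Lambda'+2\eta$, and $|\sin n\theta|\le n\sin\theta$. Comparing with the case $n=1$, as in the classical estimate for typically real functions, we get
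$$\frac{|\kappa_{n+1}|h^n}{n!}\le n\Big(\sigma^2h+\frac{8\eta}\pi\Big)\le4n\sigma^2h.$$
This gives the first bound in \eqref{cum}, with $CL=4/h$.

Let $\Delta=\sigma h/4$, and let $\varphi$ be the characteristic function of $(Y-\mu)/\sigma$. For $|t|\le\Delta/8$, the cumulant bound gives $|\log\varphi(t)+t^2/2|\le2|t|^3/\Delta\le t^2/4$. Thus $|\varphi(t)-e^{-t^2/2}|\le2|t|^3e^{-t^2/4}/\Delta$, and Esseen's smoothing inequality yields $d_K(Y)\le C/\Delta$. \bbox

\medskip

For Theorem \ref{thm:occ} we must also compare the moment generating function of the count with its variance. For $a\in{\cal A}$, let
$$\pi_{i,a}=\min\{q_i(a-1),q_i(a),q_i(a+1)\},\qquad\gamma_{i,a}=\frac{q_i(a-1)q_i(a+1)}{q_i(a)^2},$$
with $\gamma_{i,a}=0$ if $\pi_{i,a}=0$. Put $\Pi=\sum_{i=1}^m\sum_{a\in{\cal A}}\pi_{i,a}$. The set ${\cal A}$ consists of the points at which the function ${\bf 1}(\cdot=d)$ on the nonnegative integers changes slope, so $\Pi$ measures how far $Y$ is from being linear. The next lemma is proved in the Appendix.

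\begin{lemma}\label{lem:var}
In the setting of Theorem \ref{thm:occ}, there is a constant $C$ depending only on $d$ such that
\begin{enumerate}
\item $\log Ee^{x(Y-\mu)}\le C(\sigma^2+\Pi)$ for all $x\in[-1,1]$;
\item $\sum_{i=1}^m\sum_{a\in{\cal A}}\gamma_{i,a}\pi_{i,a}\le C\sigma^2$.
\end{enumerate}
\end{lemma}

\subsection*{Proof of Theorem 1.1}

By polarization, ${\bf M}$ is the vector of counts of a strongly Rayleigh set in disjoint blocks. Apply Theorem \ref{thm:LY} under (A$'$), with $k=1$ and $w_i=\exp(z{\bf 1}(M_i=d))$. It shows that $Ee^{zY}\ne0$ for $|z|<\eps/2$, where $\eps$ depends only on $d$. Proposition \ref{prop:M} and Part 1 of Lemma \ref{lem:var} now give
\begin{equation}\label{withPi}
d_K(Y)\le\frac C\sigma\log(2+\Pi/\sigma^2).
\end{equation}
For $a\in{\cal A}$, one of $a-1,a,a+1$ equals $d$. Hence $\pi_{i,a}\le q_i(d)$ and $\Pi\le3\mu$. Moreover $\gamma_{i,a}\ge1/\Gamma$ whenever $\pi_{i,a}>0$, so Part 2 of the lemma gives $\Pi\le C\Gamma\sigma^2$. Substituting these two bounds in \eqref{withPi} completes the proof. \bbox

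\subsection*{Proof of Theorem 1.2}

Let $\eps$ and $\rho$ be as in the proof of Theorem \ref{thm:LY}, and put $R=\min(\eps,\rho)/2$. For $|z|<R$ the weights $w_i=e^{zf_i}$ are admissible, so $Ee^{zY}\ne0$.

Let $\mu=EY$ and let $|x|<R$ be real. Since $|Y-\mu|\le2m$, we have $\log Ee^{x(Y-\mu)}\le2m$. Also, $Y$ differs from its value at $X=\emptyset$ by at most $2k|X|$. By $(H_0)$, the derivative of $\log Ee^{y|X|}$ is at most $\frac54E|X|$ for $0\le y\le k\rho$. Hence
$$\log Ee^{x(Y-\mu)}\le\log Ee^{2kR|X|}+2kR\,E|X|\le CE|X|.$$
Thus Proposition \ref{prop:M} applies with $S^2=CN$, and gives both assertions. \bbox

\section{Discussion}\label{sec:disc}

\begin{table}[htp]
\caption{Models in which Theorem \ref{thm:occ} gives the optimal order $1/\sigma$.}
\begin{center}
\begin{tabular}{l|l}
Model&Bound on $\Gamma$\\\hline\hline
Multinomial, arbitrary urn probabilities&$4$\\
Multivariate hypergeometric&$16$\\
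Independent balls with different laws, under \eqref{diffuse}&$2\cdot4^{d+1}$\\
Strongly Rayleigh, identically distributed occupancies&depends only on ${\cal L}(M_1)$\\\hline
\end{tabular}
\end{center}
\label{tab}
\end{table}

Table \ref{tab} lists some cases covered by Corollary \ref{cor:occ}. For its third row, let $x_{ji}=\theta_{ji}/(1-\theta_{ji})$ be the odds that ball $j$ enters urn $i$, and suppose that
\begin{equation}\label{diffuse}
\max_jx_{ji}\le\frac{s_i}{2d+4}\quad\mbox{for all $i$,}\qquad\mbox{where } s_i=\sum_jx_{ji}<\infty.
\end{equation}
Then $(s_i/2)^a\le a!\,q_i(a)/q_i(0)\le s_i^a$ for $a\le d+2$, which gives the stated bound.

In the last row, Part 2 of Lemma \ref{lem:var} shows that $\sigma^2\ge cm$ as soon as $\pi_{1,a}>0$ for some $a\in{\cal A}$, with $c>0$ depending only on $d$ and ${\cal L}(M_1)$. The rate is then $m^{-1/2}$, however slowly the correlations between urns decay. For fixed $m$, both \eqref{withPi} and Lemma \ref{lem:var} are preserved under limits in total variation. Truncating the spectral expansion of the kernel therefore extends Theorem \ref{thm:occ} to the cell counts of any determinantal process with a Hermitian trace class kernel.

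Theorem \ref{thm:local} applies with $k=2$ when $X$ is a strongly Rayleigh set of edges in a graph and the blocks are the stars of the vertices. For the number of vertices of degree $d$ in a graph on $m$ vertices it gives
$$d_K(Y)\le\frac C\sigma\log(2+m/\sigma^2),$$
with $C$ depending only on $d$. The edges may be independent with arbitrary probabilities, or independent and conditioned on their number. They may also form a weighted spanning tree of any connected graph. For the complete graph with equal weights, the last example is the uniform occupancy problem with $m-2$ balls, by Pr\"ufer's code.

The cumulant bounds \eqref{cum} hold in the settings of both theorems, with $L$ replaced by the logarithm appearing in each. They contain more than the Berry-Esseen bound. For instance, by \citet[Chapter 2]{SS91}, the ratio $P(Y-\mu>x\sigma)/P(Z>x)$ tends to one uniformly for $0\le x=o((\sigma/L)^{1/3})$ as $\sigma/L\to\infty$.

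Stability cannot be weakened to negative association. Let $X$ be uniform among the subsets of $\{1,\ldots,m\}$ with at least $m/2$ elements. This law is exchangeable and ultra log-concave, and hence negatively associated by \citet{Pemantle00}. With singleton urns and $d=1$ the count is $|X|$. Its variance is of order $m$, but its limit law is half-normal.

Nor can the restrictions in Theorem \ref{thm:LY} simply be dropped. Let $X$ be a uniform subset of $\{1,\ldots,m\}$ and fix a small $t>0$. Give the singleton blocks the weights $e^{itX_j}$, and give one further block, the whole set, the weight $1+ce^{-it|X|}$. The expectation of the product is $Ee^{it|X|}+c$, which vanishes for an exponentially small $c$.

We have not removed the logarithm in every case. In Theorem \ref{thm:occ} it matters only when $\Gamma$ and $\mu/\sigma^2$ are both large. This can happen when an urn almost always holds $d$ balls and its rare gains and losses are offset at other urns. We do not know whether $d_K(Y)\le C/\sigma$ for all strongly Rayleigh occupancy models.

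\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem:var}}

By Part 3 of Lemma \ref{facts} we may add an urn $0$, not counted in $Y$, so that $M_0+\cdots+M_m$ is constant. For any strongly Rayleigh vector with constant sum, and real $t_0,\ldots,t_m$,
\begin{equation}\label{laplace}
\var\Big(\sum_jt_jM_j\Big)=\sum_{j<l}v_{jl}(t_j-t_l)^2,\quad\mbox{where}\quad v_{jl}=-\cov(M_j,M_l)\ge0.
\end{equation}
Each $M_i$ is a sum of independent Bernoulli variables. By Newton's inequalities the sequence $b!\,q_i(b)$ is log-concave, and its support is an interval. So, if $q_i(b)>0$,
\begin{equation}\label{tails}
\begin{array}{ll}
q_i(b+t)\le q_i(b)(b+1)^t/t!\quad\mbox{for all $t\ge0$,}&\mbox{if $q_i(b+1)\le q_i(b)$,}\\[3pt]
q_i(u)\le q_i(b)\quad\mbox{for all $u\le b$,}&\mbox{if $q_i(b+1)\ge q_i(b)$.}
\end{array}
\end{equation}

Part 1: We start from the identity
$${\bf 1}(M=d)=(M-d+1)_+-2(M-d)_++(M-d-1)_+.$$
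A term $(M-a)_+$ with $a\le0$ is affine on $M\ge0$. For $a\in{\cal A}$, let $T_{i,a}=(M_i-a)_+$ if $q_i(a+1)\le q_i(a-1)$ and $P(M_i\le a)>0$. Otherwise let $T_{i,a}=(a-M_i)_+$. In the first case either $T_{i,a}=0$ almost surely, or $\pi_{i,a}=q_i(a+1)>0$ and the first line of \eqref{tails} applies with $b=a+1$. In the second case either $T_{i,a}=0$ almost surely, or $\pi_{i,a}=q_i(a-1)>0$ and the second line applies with $b=a-1$. Hence
\begin{equation}\label{Tbd}
Ee^{20T_{i,a}}-1\le C\pi_{i,a}.
\end{equation}

Since $(M-a)_+-(a-M)_+$ is affine, we can write $Y=c+Y_1+Y_2$ with $c$ constant and $Y_1=\sum_jt_jM_j$, where $t_0=0$ and the $t_j$ are integers in $[-2,2]$. The remainder $Y_2$ is a combination, with coefficients $1$ or $-2$, of at most six sums $T$. Each $T$ collects, for one value of $a$, either the increasing or the decreasing variables $T_{i,a}$. By negative association and \eqref{Tbd}, each $T$ satisfies $\var(T)\le C\Pi$, $ET\le C\Pi$ and $\log Ee^{20T}\le C\Pi$. It follows that
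$$\log Ee^{x(T-ET)}\le C\Pi\quad\mbox{for $|x|\le20$,}\qquad\mbox{and}\qquad\var(Y_1)\le C(\sigma^2+\Pi).$$

Next, $Y_1$ is a signed sum of the total occupancies $Q$ of the four sets $\{j:t_j\ge r\}$ and $\{j:t_j\le-r\}$, $r=1,2$. By \eqref{laplace}, $\var(Q)\le\var(Y_1)$. As $Q$ is a sum of independent Bernoulli variables, $\log Ee^{x(Q-EQ)}\le C\var(Q)$ for $|x|\le20$. H\"older's inequality, applied to these ten terms, proves Part 1.

\medskip

Part 2: It suffices to treat one $a\in{\cal A}$, and the urns $i$ with $\pi_{i,a}>0$. Let
$$s(b)={\bf 1}(b+1=d)-{\bf 1}(b=d),$$
and note that $s(a-1)\ne s(a)$.

We first observe that conditioning on $M_j\in\{b,b+1\}$ preserves the strong Rayleigh property. To see this for $b\ge0$, polarize $z_j$, differentiate in $b$ of the new variables, set all but one of the others to zero, and rescale the last. For $b=-1$, set $z_j=0$.

Now fix $i$, and apply negative association to the law conditioned on $M_i\in\{b,b+1\}$. It shows that the other occupancies given $M_i=b$ stochastically dominate those given $M_i=b+1$. The total is constant, so by Strassen's theorem the two laws can be coupled to differ by the transfer of a single ball to urn $i$. This is the stochastic covering property of \citet{PP14}. We may thus construct three configurations, distributed as ${\bf M}$ given $M_i=a-1$, $a$ and $a+1$. The second is obtained from the first by moving a ball from an urn $J_1$ to $i$, and the third from the second by moving a ball from an urn $J_2$ to $i$. Call $i$ \emph{paired} if $P(J_1=J_2\ne0)\ge0.9$, and \emph{unpaired} otherwise.

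\medskip

\emph{Paired urns.} Let $G_1,G_2\in[-2,2]$ be the changes in $Y$ at the two moves. On the event $J_1=J_2\ne0$, if this urn initially holds $b$ balls, then
$$G_1=s(a-1)-s(b-1)\qquad\mbox{and}\qquad G_2=s(a)-s(b-2).$$
There are three cases.
\begin{itemize}
\item If $a=d-1$, then $G_2\ge0$ always, and on this event $G_2=0$ implies $G_1=1$.
\item If $a=d$, then $G_1\ge0$ always, and on this event $G_1=0$ implies $G_2=-1$.
\item If $a=d+1$, then $G_1\le0$ always, and on this event $G_1=0$ implies $G_2=-1$.
\end{itemize}
Suppose that the change of constant sign has mean less than $0.1$ in absolute value. It then vanishes with probability at least $0.9$. So for a paired urn the other change takes the value shown with probability at least $0.8$, and its mean is at least $0.4$ in absolute value. In all cases $\max\{|EG_1|,|EG_2|\}\ge0.1$. Hence there are $a_i\in\{a-1,a,a+1\}$ and a sign $\epsilon_i$ such that $\epsilon_i(E[Y|M_i=a_i]-\mu)\ge1/20$.

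Let $F=\sum\epsilon_i{\bf 1}(M_i=a_i)$ and $q=\sum q_i(a_i)$, both sums being over the paired urns. Then $\cov(Y,F)\ge q/20$. Write ${\bf 1}(M_i=a_i)={\bf 1}(M_i\ge a_i)-{\bf 1}(M_i>a_i)$. Each of these two indicators has variance at most $\min\{P(M_i\le a_i),P(M_i\ge a_i)\}$, which is at most $Cq_i(a_i)$ by \eqref{tails}. Splitting $F$ into four sums of increasing indicators and using negative association gives $\var(F)\le Cq$. The Cauchy-Schwarz inequality now yields
\begin{equation}\label{paired}
\sum_{i\ \rm paired}\gamma_{i,a}\pi_{i,a}\le q\le C\sigma^2.
\end{equation}

\emph{Unpaired urns.} Let $\xi_1,\ldots,\xi_m$ be independent fair bits, independent of ${\bf M}$. Let $H_j$ be the pair $\{b,b+1\}$ that contains $M_j$ and has $b\equiv\xi_j$ modulo $2$, and put $t_j=s(b)$ and $t_0=0$. Given ${\bf H}=(H_1,\ldots,H_m)$, the vector ${\bf M}$ is strongly Rayleigh and $Y$ equals $\sum_jt_jM_j$ plus a constant. Write $v_{ij}({\bf H})=-\cov(M_i,M_j|{\bf H})$. By \eqref{laplace},
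\begin{equation}\label{window}
\sigma^2\ge E\,\var(Y|{\bf H})\ge\frac12\sum_{i=1}^mE\sum_{j:\,t_j\ne t_i}v_{ij}({\bf H}).
\end{equation}

Fix $i$ and condition on ${\bf H}'=(H_j)_{j\ne i}$. Put $c_b=P(M_i=b|{\bf H}')$, and suppose that $c=\min\{c_{a-1},c_a,c_{a+1}\}>0$. For $b\in\{a-1,a\}$ and $j\ne i$, let
$$\theta_b(j)=E[M_j|{\bf H}',M_i=b]-E[M_j|{\bf H}',M_i=b+1].$$
These numbers are nonnegative and sum to one over $j$. The event $H_i=\{b,b+1\}$ has conditional probability $(c_b+c_{b+1})/2$, and on it
$$v_{ij}({\bf H})=\frac{c_bc_{b+1}}{(c_b+c_{b+1})^2}\,\theta_b(j).$$
Let $I=\{j\ne i:t_j=s(a-1)\}$, and put $\beta_1=\sum_{j\in I}\theta_{a-1}(j)$ and $\beta_2=\sum_{j\in I}\theta_a(j)$. Since $s(a)\ne s(a-1)$,
\begin{equation}\label{mismatch}
E\Big[\sum_{j:\,t_j\ne t_i}v_{ij}({\bf H})\,\Big|\,{\bf H}'\Big]\ge\frac c4\,(1-\beta_1+\beta_2).
\end{equation}

To compare $\beta_1$ with $\beta_2$, start from the generating polynomial of ${\bf M}$ given ${\bf H}'$. Set $z_j=w$ for $j\in I$, and $z_j=1$ for the other $j\ne i$. Polarize $z_i$ into $n$ variables, differentiate in $a-1$ of them, and set all but two of the rest to zero. The result is a stable polynomial
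$$g_0(w)+g_1(w)(z_1+z_2)+g_2(w)z_1z_2,\qquad\mbox{where}\quad g_u(1)=c_{a-1+u}\Big/\binom n{a-1+u}.$$
Here $g_u'(1)/g_u(1)$ is the conditional mean of $\sum_{j\in I}M_j$ given $M_i=a-1+u$. Apply Part 5 of Lemma \ref{facts} to the variables $z_1$ and $w$, at $w=1$. Writing $g_u$ for $g_u(1)$, it states that
$$g_0g_1\beta_1+g_0g_2(\beta_1+\beta_2)z_2+g_1g_2\beta_2z_2^2\ge0\quad\mbox{for all real $z_2$.}$$
The discriminant is therefore nonpositive, that is, $g_0g_2(\beta_1+\beta_2)^2\le4g_1^2\beta_1\beta_2$. Put $\gamma=c_{a-1}c_{a+1}/c_a^2$, which is at most one. The binomial coefficients are log-concave, so $g_0g_2/g_1^2\ge\gamma$. Thus $\beta_2\ge\gamma\beta_1/4$, and the right side of \eqref{mismatch} is at least $\gamma c/16$.

It remains to average over ${\bf H}'$. Write $c_b=q_i(b)\ell_b$, where $\ell_b$ is the density of the law of ${\bf H}'$ given $M_i=b$ with respect to its unconditional law. Let $\ell=\min\{\ell_{a-1},\ell_a,\ell_{a+1}\}$. On $\{\ell>0\}$ we have $\gamma c\ge\gamma_{i,a}\pi_{i,a}\,\ell^3/\ell_a^2$. Since $E\ell_a=1$, H\"older's inequality gives
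$$E[\gamma c;\,\ell>0]\ge\gamma_{i,a}\pi_{i,a}(E\ell)^3.$$
Now use the same bits $\xi_j$ for the three coupled configurations. Outside the event $J_1=J_2\ne0$, the three values of ${\bf H}'$ agree with conditional probability at least $1/4$. The probability that they agree is at most $E\ell$, so $E\ell\ge1/40$ when $i$ is unpaired. By \eqref{window} and \eqref{mismatch},
$$\sum_{i\ \rm unpaired}\gamma_{i,a}\pi_{i,a}\le32\cdot40^3\,\sigma^2.$$
Together with \eqref{paired}, this proves Part 2. \bbox

\end{document}
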